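\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm1}{Theorem 1}
\newtheorem*{mainthm2}{Theorem 2}
\newtheorem*{mainthm3}{Theorem 3}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
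\DeclareMathOperator{\spt}{spt}

\title{On volume-minimizing real Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a real Schubert variety in a Grassmannian has the least volume in its mod $2$ homology class, and is the only minimizer up to congruence, when the edges of its Young diagram are sufficiently long. This includes all large dilations of any given diagram. If the edges also have even length, the variety is calibrated by a parallel form. Passing to tangent cones gives area-minimizing vexillary matrix Schubert varieties. For an arbitrary diagram, we show that the Schubert variety in $\Gr(k,n)$ minimizes volume up to a factor $e^{O(n\log n)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every complex subvariety of a K\"ahler manifold minimizes volume in its homology class \cite{Fe}. Real algebraic varieties satisfy no such principle, and most of them are not even stationary. It is therefore of interest to find natural families of real varieties that solve the Plateau problem, particularly singular ones of high codimension.

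Rank conditions provide such families. Real determinantal varieties are minimal \cite{BCH,Koz}. Kerckhove and Lawlor \cite{KL} showed that most of them are area-minimizing cones, and Cui, Jiao and Zhu \cite{CJZ} recently completed the classification. Lee, Park and Yeon \cite{LPY1} considered real matrix Schubert varieties, which are defined by several rank conditions at once. They conjectured that these are minimal exactly in the vexillary case. In \cite{LPY2} they proved this, and asked which of the resulting cones minimize area.

Vexillary matrix Schubert varieties are tangent cones of Schubert varieties in real Grassmannians. Thus their question is a local version of an older one: which cycles in a real Grassmannian minimize volume in their homology classes? Fomenko \cite{Fo} treated the linear subspaces of $\R P^n$. Gluck, Morgan and Ziller \cite{GMZ} in the oriented case, and L\^e \cite{Le} modulo $2$, treated the sub-Grassmannians $\Gr(j,j+l)\subset\Gr(k,k+l)$. Four-dimensional cycles were studied by means of the first Pontryagin form in \cite{GMM,Gu}. The Schubert varieties form a basis of the mod $2$ homology, but we know of no earlier minimization result for a Schubert variety whose Young diagram is neither a rectangle nor the complement of one.

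In this paper, we address the global problem for diagrams of any shape. Let $n=k+l$, and let $\Gr(k,n)$ be the Grassmannian of $k$-planes in $\R^n$ with its standard metric. A Young diagram $\lambda$ in the $k\times l$ rectangle and a complete flag $E_1\subset\cdots\subset E_n=\R^n$ determine the Schubert variety
\[
\Omega_\lambda:=\left\{W\in\Gr(k,n)\mid \dim\left(W\cap E_{\lambda_i+k+1-i}\right)\geq k+1-i\text{ for }1\leq i\leq k\right\},
\]
which is a mod $2$ cycle of dimension $|\lambda|$. The \emph{edges} of $\lambda$ are the maximal straight segments of the lattice path that separates $\lambda$ from its complement (Definition \ref{edges}). Our main result is the following.

\begin{mainthm1}[Theorem \ref{main}]
For every $s$ there exist $\delta>0$ and $n_0$ with the following property. Suppose that $n\geq n_0$, that $\lambda$ has at most $s$ corners, and that all its edges have length at least $n^{1-\delta}$. Then $\Omega_\lambda\subset\Gr(k,n)$ minimizes volume in its mod $2$ homology class, and every minimizer in this class is congruent to $\Omega_\lambda$.
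\end{mainthm1}

For example, take any diagram in any rectangle, and subdivide each box into $N\times N$ boxes. The resulting Schubert variety in $\Gr(Nk,Nn)$ is volume-minimizing for all large $N$. Hence the theorem applies to Schubert varieties defined by any number of incidence conditions. It also produces calibrations and area-minimizing cones.

\begin{mainthm2}[Corollaries \ref{calib} and \ref{cones}]
Let $\lambda$ be as in Theorem 1. Every vexillary matrix Schubert variety of $k\times l$ matrices whose shape is the complement of $\lambda$ is area-minimizing modulo $2$. If all edges have even length, then $\Omega_\lambda$ is an integral cycle calibrated by a parallel form, and so it minimizes mass in its real homology class.
\end{mainthm2}

Some condition on the edges is necessary (Example \ref{clifford}). We do not determine the sharp one, and we expect that much less than our hypothesis is needed.

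\begin{conj}
There is an absolute constant $m$ such that $\Omega_\lambda$ minimizes volume modulo $2$ whenever all edges of $\lambda$ have length at least $m$.
\end{conj}

Without any hypothesis on the diagram, we prove an approximate statement.

\begin{mainthm3}[Theorem \ref{approx}]
For every $\lambda$, each mod $2$ cycle homologous to $\Omega_\lambda\subset\Gr(k,n)$ has volume at least $\vol(\Omega_\lambda)/(3^n\,n!)$.
\end{mainthm3}

The dimension $d=|\lambda|$ is typically of order $n^2$. Theorem 3 shows that the $d$-th root of the least volume in a Schubert class is asymptotic to $\vol(\Omega_\lambda)^{1/d}$ as soon as $d/(n\log n)\to\infty$.

We briefly describe the proof. Following L\^e \cite{Le}, we count intersections with translates of a dual cycle. This reduces Theorem 1 to showing that a certain function $F$ on $d$-planes $V\subset\R^k\otimes\R^l$ is maximal at the tangent planes of $\Omega_\lambda$. We do not evaluate $F$. Instead, we observe that at a maximum point $V$, a random rank-one deformation of either tensor factor must expand the volume of $V$, on average, at least as much as that of a Schubert tangent plane. The two average expansions are bounded above by $e^{\cE/2}$ and $e^{-\cE/2}$ for one and the same function $\cE=\cE(t)$ of the deformation parameter. This forces $\cE$ to be very close to its value for a Schubert tangent plane. We then show that finitely many Taylor coefficients of $\cE$ detect the corners of $\lambda$, and control the squared distance from $V$ to the Schubert tangent planes. The two estimates are compatible only if that distance is zero.

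Several tools come from other subjects. The function $F$ is, up to normalization, the support function of a Schubert zonoid of probabilistic Schubert calculus \cite{BL,BBLM}. The equations defining $\cE$ are matrix Dyson equations of the kind used in random matrix theory \cite{HRS,AEK}. Encoding the corners of a diagram as interlacing poles and zeros is an idea of Kerov \cite{Ker}. The uniqueness assertion uses Hong's rigidity theorem \cite{Hong}.

Section \ref{schubert} contains the reduction to $F$ and its mean value property. In Section \ref{gauss} we estimate the average expansions, and in Section \ref{rigidity} we recover a plane from $\cE$. Theorems 1 and 2 are proved in Section \ref{minimization}, and Theorem 3 in Section \ref{arbitrary}.

\section{Real Schubert varieties}\label{schubert}

By a mod $2$ cycle we mean a rectifiable flat cycle modulo $2$ in the sense of \cite[4.2.26]{Fe}. Its volume is its mass $\mathbf M$. We identify each tangent space $\mathrm{Hom}(W,W^\perp)$ of $\Gr(k,n)$ isometrically with $\R^k\otimes\R^l$. This identification is well defined up to the action of $K:=O(k)\times O(l)$. All Haar measures have total mass one.

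\subsection{Young diagrams and Schubert planes}
Let $\lambda=(l\geq\lambda_1\geq\cdots\geq\lambda_k\geq0)$ and $d=|\lambda|$. We write $\lambda'$ for the conjugate partition, and $\lambda^\vee$ for the complement, $\lambda^\vee_i=l-\lambda_{k+1-i}$.

\begin{Def}\label{edges}
The diagram $\{(i,j)\mid j\leq\lambda_i\}$ is separated from the rest of the rectangle by a lattice path of length $n$, which runs from the lower left to the upper right vertex. Its maximal straight segments are the \emph{edges} of $\lambda$. The \emph{corners} of $\lambda$ are its removable boxes $(i_b,j_b)$, $1\leq b\leq s$, ordered so that $i_1>\cdots>i_s$ and $j_1<\cdots<j_s$. We put $i_0=k$, $i_{s+1}=0$, $j_0=0$ and $j_{s+1}=l$.
\end{Def}

\begin{Def}
Let $V_\lambda:=\mathrm{span}\{e_i\otimes e_j\mid j\leq\lambda_i\}$, and let $\xi_\lambda$ be a unit $d$-vector spanning $\bigwedge^dV_\lambda$. The planes $\kappa V_\lambda$, $\kappa\in K$, are the \emph{Schubert planes} of type $\lambda$.
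\end{Def}

Upper triangular matrices in either factor preserve $V_\lambda$. By the QR decomposition, a linear map $g_1\otimes g_2$ that is injective on a Schubert plane therefore sends it to a Schubert plane. The open cell $\Omega_\lambda^\circ\cong\R^d$ of $\Omega_\lambda$ is an orbit of a Borel subgroup of $GL_n(\R)$, and this group acts on tangent spaces by maps of the form $g_1\otimes g_2$. At the coordinate point of the cell the tangent plane is a Schubert plane. Hence so are all tangent planes of $\Omega_\lambda^\circ$.

\subsection{The kinematic formula}
For $\xi\in\bigwedge^d(\R^k\otimes\R^l)$, define
\[
F(\xi):=\frac{\int_K|\langle\xi,\kappa\xi_\lambda\rangle|\,d\kappa}{\int_K|\langle\xi_\lambda,\kappa\xi_\lambda\rangle|\,d\kappa}.
\]
For a $d$-plane $V$ with unit $d$-vector $\xi_V$ we write $F(V):=F(\xi_V)$. Thus $F=1$ on Schubert planes. A $d$-plane at which $F$ attains its maximum will be called \emph{extremal}.

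\begin{lemma}\label{crofton}
If $T$ is a mod $2$ cycle homologous to $\Omega_\lambda$, then
\[
\vol(\Omega_\lambda)\leq\int F(T_xT)\,d\|T\|(x)\leq\mathbf M(T)\max_VF(V).
\]
\end{lemma}
\begin{proof}
The normal spaces of $\Omega^\circ_{\lambda^\vee}$ are Schubert planes of type $\lambda$. The kinematic formula \cite{How} therefore gives a constant $c_0>0$ such that
\begin{equation}\label{kinematic}
\int_{O(n)}\#\left(Z\cap g\,\Omega_{\lambda^\vee}\right)dg=c_0\int_ZF(T_xZ)\,d\mathcal H^d(x)
\end{equation}
for every $d$-dimensional $C^1$ submanifold $Z$, and hence for every $d$-rectifiable set. Schubert varieties of types $\lambda$ and $\lambda^\vee$ in general position meet transversally in a single point. So $c_0\vol(\Omega_\lambda)=1$, and the mod $2$ intersection number of the two classes is $1$. A piecewise $C^1$ cycle $Z$ homologous to $\Omega_\lambda$ thus meets every $g\,\Omega_{\lambda^\vee}$, and the left side of (\ref{kinematic}) is at least $1$. By the approximation theorem \cite[4.2.20, 4.2.26]{Fe}, $T$ agrees with such a cycle outside a set of arbitrarily small $\mathcal H^d$-measure. The lemma follows.
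\end{proof}

\begin{Ex}\label{clifford}
Let $k=l=2$ and $\lambda=(2,1)$. The hypersurface $\Omega_\lambda$ has one singular point. The tangent cone there is the cone over the Clifford torus, which is unstable. So $\Omega_\lambda$ does not minimize volume, and Schubert planes are not extremal for this diagram.
\end{Ex}

\subsection{A mean value property}
We let a $k\times k$ matrix $g$ act on $d$-vectors through $g\otimes I$. The next lemma is an instance of the mean value property of Poisson transforms (cf.\ \cite{Hel}). It holds equally for the second factor.

\begin{lemma}\label{meanvalue}
Let $m$ be a measure on symmetric $k\times k$ matrices that is invariant under conjugation by $O(k)$, and suppose that $c_m:=\int|g\xi_\lambda|\,dm(g)$ is finite. Then
\[
\int F(g\xi)\,dm(g)=c_mF(\xi)\qquad\text{for all }\xi.
\]
In particular, if $V$ is extremal, then $\int|g\xi_V|\,dm(g)\geq\int|g\xi_\lambda|\,dm(g)$.
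\end{lemma}
\begin{proof}
We have $\langle g\xi,\kappa\xi_\lambda\rangle=\langle\xi,g\kappa\xi_\lambda\rangle$. Push the measure $|g\kappa\xi_\lambda|\,dm(g)\,d\kappa$ forward to the set of Schubert planes by $(g,\kappa)\mapsto g\kappa V_\lambda$. The image is $K$-invariant and has total mass $c_m$. Since $K$ acts transitively on Schubert planes, it equals $c_m$ times the invariant probability measure. This proves the identity. If $V$ is extremal, then $F(g\xi_V)\leq F(V)|g\xi_V|$, which gives the inequality.
\end{proof}

For a symmetric operator $E$ on $\R^k\otimes\R^l$ and vectors $x\in\R^k$, $y\in\R^l$, put
\[
E_x:=(x^T\otimes I)E(x\otimes I),\qquad E^y:=(I\otimes y^T)E(I\otimes y).
\]
Let $P$ be the orthogonal projection onto $V$. By the identity $\det(I+AB)=\det(I+BA)$,
\begin{equation}\label{sylvester}
|g\xi_V|^2=\det(I_l+tP_x)\qquad\text{if }g^2=I_k+txx^T.
\end{equation}
In the second factor the same formula holds with $P^y$.

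\section{Computations on Gaussian determinants}\label{gauss}

In this section and the next, $\lambda$ has $s\geq1$ corners, and all its edges have length at least $\eps n$, where $0<\eps\leq1/2$. The letter $C$, as well as the constant implied by $O(\cdot)$, denotes a number that is at most $\eps^{-c}$ for some $c$ depending only on $s$. It may change from line to line. We assume that $n\geq C$ for a sufficiently large such $C$.

\subsection{Partial traces}
We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. For a symmetric operator $E$ on $\R^k\otimes\R^l$, define linear maps $\Phi_E$ and $\Psi_E$ by
\[
\tr\left(\Phi_E(X)Y\right)=\tr\left(X\Psi_E(Y)\right)=\tfrac1n\tr\left(E(X\otimes Y)\right),
\]
where $X$ and $Y$ are complex $k\times k$ and $l\times l$ matrices. Then $\Phi_E(xx^T)=E_x/n$. Both maps preserve real symmetric matrices, and they preserve positive semidefinite matrices if $E\geq0$. By duality of norms,
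\begin{equation}\label{norms}
\|\Phi_E(X)\|\leq\|E\|\|X\|,\quad\|\Phi_E(X)\|_2\leq\|E\|\|X\|_2,\quad\|\Phi_E(X)\|_2\leq n^{-1/2}\|E\|_2\|X\|,
\end{equation}
and likewise for $\Psi_E$.

Let $V$ be a $d$-plane with orthogonal projection $P$, and define
\[
\theta=\theta(V):=\frac1n\min\left\{\|P-\widehat P\|_2^2\Bigm|\widehat P\text{ is the projection onto a Schubert plane}\right\}.
\]
All scalar quantities that we attach to $V$ are $K$-invariant. So we may assume that the minimum is attained at the projection $P_0$ onto $V_\lambda$. An index $0$ will always refer to $P_0$. Put $D:=P-P_0$. Then $\|D\|\leq1$, and the absolute values of the diagonal entries of $D$ add up to $2(d-\tr PP_0)=n\theta$. Consequently,
\begin{equation}\label{Dbounds}
\begin{gathered}
\|\Phi_D(X)\|_2\leq\sqrt\theta\,\|X\|,\qquad\|\Psi_D(Y)\|_2\leq\sqrt\theta\,\|Y\|,\\
|\tr(X\Psi_D(Y))|\leq\theta\|X\|\|Y\|\quad\text{if $X$ and $Y$ are diagonal}.
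\end{gathered}
\end{equation}

\subsection{The function $\cE$}
For complex $t$ with $|t|\leq1/10$, consider the equations
\begin{equation}\label{dyson}
X=\left(I+t\Psi_P(Y)\right)^{-1},\qquad Y=\left(I-t\Phi_P(X)\right)^{-1}.
\end{equation}
By (\ref{norms}), their right sides define a map of the set $\{\|X-I\|\leq\frac12,\ \|Y-I\|\leq\frac12\}$ into itself, with Lipschitz constant at most $1/5$ for both $\|\cdot\|$ and $\|\cdot\|_2$. So there is a unique solution $(X,Y)$ in this set. It is holomorphic in $t$, real symmetric for real $t$, and satisfies $\|X-I\|,\|Y-I\|\leq2|t|$. Comparing the two contractions for $P$ and $P_0$ by (\ref{Dbounds}), we get
\begin{equation}\label{close}
\|X-X_0\|_2+\|Y-Y_0\|_2\leq C\sqrt\theta.
\end{equation}
Define
\[
\cE(t):=\log\det X-\log\det Y+\tr Y-l,
\]
where $\log\det$ means the trace of the principal logarithm.

\begin{lemma}\label{energy}
For $|t|\leq1/10$ we have $|\cE(t)-\cE_0(t)|\leq C\theta$ and
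\begin{equation}\label{derivative}
-t\,\cE'(t)=k-\tr X=\tr Y-l.
\end{equation}
Interchanging the two tensor factors replaces $\cE(t)$ by $-\cE(-t)$.
\end{lemma}
\begin{proof}
By (\ref{dyson}), $t\tr(X\Psi_P(Y))=k-\tr X=\tr Y-l$. Moreover, (\ref{dyson}) says that $(X,Y)$ is a critical point of
\[
\mathcal L_P(X,Y):=(\log\det X-\tr X+k)-(\log\det Y-\tr Y+l)-t\tr(X\Psi_P(Y)),
\]
and the critical value is $\cE(t)$. Hence $\cE'(t)=-\tr(X\Psi_P(Y))$, which gives (\ref{derivative}). The Hessian of $\mathcal L_P$ is bounded with respect to $\|\cdot\|_2$, so (\ref{close}) implies $|\mathcal L_P(X_0,Y_0)-\cE(t)|\leq C\theta$. Since $X_0$ and $Y_0$ are diagonal, (\ref{Dbounds}) implies $|\mathcal L_P(X_0,Y_0)-\cE_0(t)|\leq C\theta$. Finally, the solution for the interchanged factors at $-t$ is $(Y,X)$, and the last assertion follows from (\ref{derivative}).
\end{proof}

\subsection{The average expansion}
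Let $x$ be a standard Gaussian vector in $\R^k$, and let $\chi$ be the indicator function of $\{|x|^2\leq4n\}$. For real $t$ with $|t|\leq1/10$, put
\[
M_x:=I_l-t\,\Phi_P(xx^T),\qquad A(t):=\E\left[\chi\,(\det M_x)^{1/2}\right].
\]
We write $M_x^0$ for the matrix attached to $P_0$. On the support of $\chi$ we have $\|M_x-I\|\leq4|t|$. The important feature of the next estimate is that its error term is a small multiple of $\theta$.

\begin{prop}\label{expansion}
There is $t_0\geq1/C$ such that, for every $d$-plane $V$ and every real $t$ with $|t|\leq t_0$,
\[
\log\frac{A(t)}{A_0(t)}\leq\frac12\left(\cE(t)-\cE_0(t)\right)+C\theta n^{-1/3}.
\]
\end{prop}
\begin{proof}
Put $H(Z):=\tr Z-\log\det(I+Z)$. For positive definite $l\times l$ matrices $M$ and $B$,
\begin{equation}\label{tangent}
\log\det M=\tr(BM)-l-\log\det B-H(BM-I),\qquad H(BM-I)\geq0.
\end{equation}
Differentiating $H$ shows that
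\begin{equation}\label{Hlip}
|H(Z)-H(Z')|\leq2\left(\|Z\|_2+\|Z'\|_2\right)\|Z-Z'\|_2\quad\text{if }\|Z\|,\|Z'\|\leq\tfrac12.
\end{equation}
All matrices to which we apply (\ref{Hlip}) have norm at most $C|t|$ on the support of $\chi$. We take $t_0$ so small that this is at most $1/2$.

\emph{Step 1: a rough bound.} Let $\gamma$ be the centered Gaussian measure with covariance $X$. Using (\ref{tangent}) with $B=Y$, and then (\ref{dyson}), we find
\begin{equation}\label{tilt}
A(t)=e^{\cE(t)/2}\int\chi\,e^{-H(YM_x-I)/2}\,d\gamma(x)\leq e^{\cE(t)/2}.
\end{equation}
We claim that this is sharp for $P_0$ up to a factor $2$.

Group the rows of $\lambda$ according to their length. This gives at most $s+1$ blocks, of sizes $k_a\geq\eps n$. Let $\pi_a$ be the corresponding coordinate projections of $\R^k$, and write $x_a=\pi_ax$. Then $X_0=\sum_a\sigma_a\pi_a$ with $|\sigma_a-1|\leq1/5$. The matrix $M_x^0$ is diagonal and depends only on the radii $|x_a|$. If
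\[
\varrho:=\max_a\left|\,|x_a|^2/k_a-\sigma_a\right|,
\]
then $\|M_x^0-Y_0^{-1}\|\leq|t|\varrho$. The moment generating function of the chi-square distribution gives
\begin{equation}\label{expmoment}
\int\exp\left(\sqrt{\eps n}\,\varrho/10\right)d\gamma_0\leq C.
\end{equation}
By (\ref{Hlip}), $\chi H(Y_0M_x^0-I)\leq8nt^2\varrho^2$. The $\gamma_0$-integral of this function is at most $Ct^2$, which is at most $1/4$ if $t_0$ is small. Also $\int\chi\,d\gamma_0\geq7/10$ by Markov's inequality. So the integral in (\ref{tilt}) is at least $1/2$ for $P_0$, as claimed. Hence
\[
\log(A/A_0)\leq\tfrac12(\cE-\cE_0)+\log2.
\]
This proves the proposition when $\theta\geq n^{1/3}$. From now on assume that $\theta\leq n^{1/3}$.

\emph{Step 2: conditioning on the radii.} Let $\E_0$ be the expectation for the probability measure with density $\chi(\det M_x^0)^{1/2}/A_0$ with respect to the standard Gaussian measure. By Step 1, this measure has density at most $2$ with respect to $\gamma_0$. Given the radii, the directions $x_a/|x_a|$ are independent and uniformly distributed. We have
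\[
A/A_0=\E_0\left[(\det M_x/\det M_x^0)^{1/2}\right].
\]
Put $\eta:=Y-Y_0$ and $Y_x:=(M_x^0)^{-1}+\eta$. The matrix $Y_x$ is positive definite and depends only on the radii. By (\ref{tangent}) with $B=Y_x$,
\[
\log\det M_x-\log\det M_x^0\leq H(\eta M_x^0)-t\langle x,\Psi_D(Y_x)x\rangle.
\]
Fix the radii, and let $z$ be a standard Gaussian vector whose blocks $z_a$ have the same directions as the $x_a$. Define
\[
N_x:=t\sum_{a,b}c_{ab}\,\pi_a\Psi_D(Y_x)\pi_b,\qquad c_{ab}:=\frac{|x_a||x_b|}{\E\left(|z_a||z_b|\right)}.
\]
The expectation of $\langle z,N_xz\rangle$, given the directions, is $t\langle x,\Psi_D(Y_x)x\rangle$. So Jensen's inequality and Gaussian integration yield
\begin{equation}\label{conditional}
2\log\E_0\left[(\det M_x/\det M_x^0)^{1/2}\Bigm|\text{radii}\right]\leq H(\eta M_x^0)-\log\det(I+N_x).
\end{equation}

\emph{Step 3: freezing the radii.} Let $N:=tX_0^{1/2}\Psi_D(Y)X_0^{1/2}$. Writing $Y=Y_0+\eta$, we see from (\ref{Dbounds}) and (\ref{close}) that
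\begin{equation}\label{diagtest}
\|\Psi_D(Y)\|_2\leq C\sqrt\theta,\qquad|\tr(Z\Psi_D(Y))|\leq C\theta\|Z\|\quad\text{for diagonal }Z.
\end{equation}
On the support of $\chi$ we have $\varrho\leq C$ and $|c_{ab}-\sqrt{\sigma_a\sigma_b}|\leq C(\varrho+1/n)$. Moreover, $Y_x-Y$ is diagonal and has norm at most $C\varrho$. Therefore (\ref{Dbounds}) and (\ref{diagtest}) give
\[
\|N_x-N\|_2\leq C\sqrt\theta\,(\varrho+1/n),\qquad|\tr(N_x-N)|\leq C\theta(\varrho+1/n).
\]
Now write $-\log\det(I+N_x)=H(N_x)-\tr N_x$ and apply (\ref{Hlip}) twice. We find that the right side of (\ref{conditional}) is at most $\Delta+C\theta(\varrho+1/n)$, where
\[
\Delta:=H(\eta Y_0^{-1})-\log\det(I+N).
\]
Since $\theta\leq n^{1/3}$, we have $C\theta\leq\sqrt{\eps n}/10$. By convexity of the exponential and (\ref{expmoment}),
\[
\E_0\,e^{C\theta\varrho}\leq1+2\int\left(e^{C\theta\varrho}-1\right)d\gamma_0\leq1+C\theta n^{-1/2}.
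\]
Thus $\log(A/A_0)\leq\Delta/2+C\theta n^{-1/2}$.

\emph{Step 4: comparison with $\cE$.} Let $N':=tX_0^{1/2}\Psi_{P_0}(\eta)X_0^{1/2}$. This matrix is diagonal, and $\|N'\|\leq n^{-1/2}\|\eta\|_2\leq Cn^{-1/3}$. From (\ref{dyson}) we get $X_0^{1/2}X^{-1}X_0^{1/2}=I+N+N'$ and $\tr N'=\tr\eta-\tr(\eta Y_0^{-1})$. Hence
\[
\cE-\cE_0=H(\eta Y_0^{-1})+\tr N'-\log\det(I+N+N').
\]
By the concavity of $\log\det$ and (\ref{diagtest}),
\begin{align*}
\Delta-(\cE-\cE_0)&\leq\tr\left(\left((I+N)^{-1}-I\right)N'\right)\\
&\leq|\tr(NN')|+2\|N\|_2^2\|N'\|\leq C\theta n^{-1/3}.
\end{align*}
Together with Step 3, this proves the proposition.
\end{proof}

We shall use only finitely many Taylor coefficients of $\cE$. Write $\cE(t)-\cE_0(t)=\sum_jd_jt^j$, and define
\[
h=h(V):=\max_{j\leq2s+3}|d_j|.
\]

\begin{cor}\label{hsmall}
If $V$ is extremal, then $h(V)\leq Cn^{-1/(6s+12)}\,\theta(V)$.
\end{cor}
\begin{proof}
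Apply Lemma \ref{meanvalue} to $g=(I-\frac tnxx^T)^{1/2}$ with the weight $\chi$. By (\ref{sylvester}) it gives $A(t)\geq A_0(t)$. So Proposition \ref{expansion} implies $\cE(t)-\cE_0(t)\geq-C\theta n^{-1/3}$ for real $|t|\leq t_0$. After interchanging the tensor factors, $V$ is extremal for $\lambda'$ and has the same $\theta$. By Lemma \ref{energy}, the same argument then gives the opposite inequality. Hence
\[
|\cE(t)-\cE_0(t)|\leq C\theta n^{-1/3}\qquad\text{for }-t_0\leq t\leq t_0.
\]
Let $r:=n^{-1/(6s+12)}$, so that $r^{2s+4}=n^{-1/3}$ and $r\leq t_0/2$. By Lemma \ref{energy} and Cauchy's estimates, the polynomial $\sum_{j\leq2s+3}d_jt^j$ is bounded by $C\theta r^{2s+4}$ on $[-r,r]$. All norms on polynomials of degree at most $2s+3$ are equivalent, so $|d_j|r^j\leq C\theta r^{2s+4}$ for $j\leq2s+3$.
\end{proof}

\section{Rigidity}\label{rigidity}

This section is devoted to an inequality in the opposite direction, valid for all planes.

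\begin{prop}\label{rigid}
Every $d$-plane $V$ satisfies $\theta(V)\leq C\,h(V)$.
\end{prop}

For each corner of $\lambda$ we will construct a rectangular block that is almost contained in $V$. We abbreviate $\Phi=\Phi_P$ and $\overline\Psi=\Psi_{I-P}$, so that $\overline\Psi(S)=\frac1n(\tr S)I-\Psi_P(S)$.

\subsection{Spectral measures}
A \emph{matrix measure} will mean a measure on $[-10,10]$ with values in real positive semidefinite matrices and with total mass at most $I$.

\begin{lemma}\label{measures}
There are matrix measures $R$ and $Q$, with $R(\R)=I_k$, such that the functions
\[
G(\zeta)=\int\frac{R(dx)}{\zeta-x},\qquad S(\zeta)=I_l+\int\frac{Q(dy)}{y-\zeta}
\]
satisfy, for $|\zeta|>10$,
\begin{equation}\label{GS}
G^{-1}=(\zeta-l/n)I+\overline\Psi(S),\qquad S^{-1}=I+\Phi(G).
\end{equation}
The moments of order at most $2s+2$ of $\tr R$ and $\tr Q$ differ from those of $\tr R_0$ and $\tr Q_0$ by $O(h)$.
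\end{lemma}
\begin{proof}
Starting from $S=I$, define $G$ and $S$ alternately by the two equations (\ref{GS}). For $|\zeta|\geq10$ this iteration is a contraction of $\{\|S-I\|\leq\frac12\}$. It converges there to a holomorphic solution, which is real symmetric for real $\zeta$. As $\zeta\to\infty$ we have $\zeta G\to I$ and $\zeta(I-S)\to\Phi(I)\leq I$.

The iteration is also defined on the upper half-plane. Indeed, if $\mathrm{Im}\,\zeta>0$ and $\mathrm{Im}\,S\geq0$, then $\mathrm{Im}\,G<0$. If $(I+\Phi(G))v=0$, taking imaginary parts gives $\langle v,\Phi(I)v\rangle=0$. By positivity $\langle v,\Phi(G)v\rangle=0$, and hence $v=0$. So the next $S$ is defined, and it again satisfies $\mathrm{Im}\,S\geq0$. By Montel's theorem, the limits $-G$ and $S$ extend holomorphically to the upper half-plane with nonnegative imaginary parts. The Herglotz representation \cite{GT} now gives $R$ and $Q$.

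For large $\zeta$, define $t$ by $-1/t=\zeta+(\tr S-l)/n$. Then $X=-G/t$ and $Y=S$ solve (\ref{dyson}). With $w(t):=-t\cE'(t)/n$, equation (\ref{derivative}) becomes
\[
\frac1\zeta=\frac{-t}{1+tw(t)},\qquad\frac1n\tr G=-t\left(\frac kn-w(t)\right),\qquad\frac1n\tr(S-I)=w(t).
\]
Invert the first power series and substitute. The coefficient of $\zeta^{-j}$ in each of the other two is then a universal polynomial in $k/n$ and the Taylor coefficients of $w$ of order at most $j$. For $j\leq2s+3$ these Taylor coefficients are bounded by $C$, since $|w|\leq1$ on $|t|\leq1/10$, and they differ from those of $w_0$ by $O(h/n)$. The assertion on moments follows.
\end{proof}

Define
\[
\alpha_a:=\frac{j_a-i_{a+1}}n\quad(0\leq a\leq s),\qquad\beta_b:=\frac{j_b-i_b}n\quad(1\leq b\leq s).
\]
Then $-1\leq\alpha_0<\beta_1<\alpha_1<\cdots<\beta_s<\alpha_s\leq1$. Consecutive points differ by $1/n$ times the length of an edge, and hence by at least $\eps$.

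\begin{lemma}\label{model}
The measure $R_0$ is supported on the points $\alpha_a$, and $Q_0$ on the points $\beta_b$. Moreover,
\begin{align*}
\rk R_0(\{\alpha_a\})&=k-i_{a+1},&\rk\Phi_0\left(R_0(\{\alpha_a\})\right)&=j_a,\\
\rk Q_0(\{\beta_b\})&=j_b,&\rk\overline\Psi_0\left(Q_0(\{\beta_b\})\right)&=k-i_b.
\end{align*}
\end{lemma}
\begin{proof}
Put
\[
f_b:=\prod_{c=b}^s\frac{\zeta-\alpha_c}{\zeta-\beta_c}\quad(1\leq b\leq s+1),\qquad g_a:=\frac1{(\zeta-\alpha_a)f_{a+1}}\quad(0\leq a\leq s).
\]
Then $f_{s+1}=1$, $g_s^{-1}=\zeta-j_s/n$, and
\[
f_b^{-1}-f_{b+1}^{-1}=\frac{i_b-i_{b+1}}n\,g_b,\qquad g_{b-1}^{-1}-g_b^{-1}=\frac{j_b-j_{b-1}}n\,f_b.
\]
These identities say that (\ref{GS}) is solved by the diagonal matrices $G_0$, with entries $g_a$ for $i_{a+1}<i\leq i_a$, and $S_0$, with entries $f_b$ for $j_{b-1}<j\leq j_b$. The four matrices in the statement are, up to sign, the residues of $G_0$, $S_0^{-1}$, $S_0$ and $G_0^{-1}$. Their ranks can be read off from the formulas.
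\end{proof}

For a point $\alpha$, write $U(\alpha):=[\alpha-\eps/8,\alpha+\eps/8]$.

\begin{lemma}\label{moments}
We have $\int\dist(x,\{\alpha_0,\dots,\alpha_s\})^2\tr R(dx)\leq Ch$. For $f\in C^2(U(\alpha_a))$,
\[
\left|\int_{U(\alpha_a)}f\,d\tr R-\int_{U(\alpha_a)}f\,d\tr R_0\right|\leq Ch\|f\|_{C^2}.
\]
The same statements hold for $Q$ and the points $\beta_b$.
\end{lemma}
\begin{proof}
The squared distance is at most $C\prod_a(x-\alpha_a)^2$. This polynomial has degree $2s+2$ and vanishes on the support of $R_0$, so Lemma \ref{measures} gives the first statement. For the second, extend $f$ by zero, and take the polynomial of degree at most $2s+1$ that agrees with $f$ to first order at $\alpha_0,\dots,\alpha_s$. Its coefficients are at most $C\|f\|_{C^2}$, and on $[-10,10]$ it differs from $f$ by at most $C\|f\|_{C^2}$ times the squared distance. Now apply Lemma \ref{measures} and the first statement. The proof for $Q$ is the same.
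\end{proof}

\subsection{Approximate ranks}
The next lemma shows that matrices such as $R(U(\alpha_a))$ have a well-defined rank up to an error $O(h)$, and computes it. It is essential that the error is linear in $h$.

\begin{lemma}\label{count}
Let $\mathcal A$ and $\mathcal B$ be the sets $\{\alpha_a\}$ and $\{\beta_b\}$, in either order, and let $U(\mathcal B):=\bigcup_{\beta\in\mathcal B}U(\beta)$. Suppose that
\[
\cM(\zeta)=e\zeta I+L+\int\frac{\mu(dx)}{x-\zeta},\qquad\cN(\zeta)=e'\zeta I+L'+\int\frac{\nu(dy)}{y-\zeta}
\]
satisfy $\cM\cN=-I$. Here $e,e'\in\{0,1\}$, the matrices $L,L'$ are symmetric of norm at most $1$, and $\mu,\nu$ are matrix measures with
\[
\int\dist(x,\mathcal A)^2\tr\mu(dx)+\int\dist(y,\mathcal B)^2\tr\nu(dy)\leq Ch.
\]
For $\alpha\in\mathcal A$, put
\[
\Gamma:=\mu(U(\alpha)),\qquad r:=e'\tr\Gamma+\iint_{U(\alpha)\times U(\mathcal B)}\frac{\tr\left(\mu(dx)\nu(dy)\right)}{(x-y)^2}.
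\]
Then there is an orthogonal projection $p$ such that
\[
|\tr p-r|\leq Ch,\qquad p\leq C\,\Gamma,\qquad\tr\left((I-p)\Gamma\right)\leq Ch.
\]
In particular, $r=\rk\Gamma$ if $h=0$.
\end{lemma}
\begin{proof}
From $\cM(\zeta)-\cM(\zeta')=\cM(\zeta)(\cN(\zeta)-\cN(\zeta'))\cM(\zeta')$ we obtain
\[
eI+\int\frac{\mu(dx)}{(\zeta-x)(\zeta'-x)}=e'\cM(\zeta)\cM(\zeta')+\int\frac{\cM(\zeta)\,\nu(dy)\,\cM(\zeta')}{(\zeta-y)(\zeta'-y)}.
\]
Multiply by $f(\zeta)f(\zeta')$, where $f$ is a real polynomial, and integrate both variables over a large circle. This gives
\begin{equation}\label{isometry}
\int f^2\,d\mu=e'\left(\int f\,d\mu\right)^2+\int J(y)\,\nu(dy)\,J(y),
\end{equation}
where
\[
J(y):=\int\frac{f(x)-f(y)}{x-y}\,\mu(dx)-f(y)(eyI+L).
\]
By approximation, (\ref{isometry}) holds for all $f\in C^1$. Choose $0\leq f\leq1$ equal to $1$ on $U(\alpha)$, supported within distance $\eps/4$ of $\alpha$, and with $|f'|\leq C$.

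Both $\int f\,d\mu$ and $\int f^2\,d\mu$ differ from $\Gamma$ by $O(h)$ in trace norm. Since $\|J(y)\|\leq C$, the part of the last integral in (\ref{isometry}) outside $U(\mathcal B)$ has trace norm $O(h)$. For $y\in U(\beta)$ with $\beta\in\mathcal B$, we have
\[
J(y)=\sum_{j\geq0}(y-\beta)^j\int\frac{f(x)\,\mu(dx)}{(x-\beta)^{j+1}},
\]
and $|y-\beta|\leq|x-\beta|/6$ on the support of $f$. Insert this series for both factors $J(y)$ and integrate term by term. In the $(j,j')$ term, restricting the two $x$-integrals to $U(\alpha)$ causes an error of trace norm at most $Ch\,6^{-j-j'}$. Therefore
\begin{equation}\label{almost}
\left\|\Gamma-e'\Gamma^2-\int_{U(\mathcal B)}J_\alpha(y)\,\nu(dy)\,J_\alpha(y)\right\|_1\leq Ch,\qquad J_\alpha(y):=\int_{U(\alpha)}\frac{\mu(dx)}{x-y}.
\end{equation}

Let $L^2(\mu)$ be the Hilbert space of vector-valued functions on $U(\alpha)$ with $|\varphi|^2=\int\langle\varphi,\mu(dx)\varphi\rangle$, and define $L^2(\nu)$ on $U(\mathcal B)$ in the same way. For $\varphi\in L^2(\mu)$ put $\bar\varphi:=\int_{U(\alpha)}\mu(dx)\varphi(x)$ and
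\[
\cU\varphi:=\left(e'\bar\varphi,\ \int_{U(\alpha)}\frac{\mu(dx)\varphi(x)}{x-y}\right),\qquad\cU_0\varphi:=\left(e'\bar\varphi,\ \frac{\bar\varphi}{\alpha-y}\right),
\]
where the second components are regarded as elements of $L^2(\nu)$. The usual formula for the Hilbert--Schmidt norm of an integral operator gives $\|\cU\|_2^2=r$. The kernel of $\cU_1:=\cU-\cU_0$ is bounded by $C|x-\alpha|$, and $\nu(\R)\leq I$, so $\|\cU_1\|_2^2\leq Ch$. The operator $\cU_0$ vanishes on the orthogonal complement of the constant functions, and $|\cU_0\varphi|\leq C|\bar\varphi|$.

Let $v_i$ be orthonormal eigenvectors of $\Gamma$ spanning its range, with eigenvalues $\gamma_i>0$. The functions $\varphi_i:=\gamma_i^{-1/2}v_i$ form an orthonormal basis of the constants, and $\bar\varphi_i=\gamma_i^{1/2}v_i$. Put $z_i:=|\cU\varphi_i|^2$. By (\ref{almost}) and the preceding paragraph,
\[
\sum_i\gamma_i|1-z_i|\leq Ch,\qquad\Big|r-\sum_iz_i\Big|\leq Ch,\qquad z_i\leq C_1\gamma_i+2|\cU_1\varphi_i|^2,
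\]
where $1\leq C_1\leq C$. Call $i$ \emph{small} if $\gamma_i<1/(2C_1)$. Summing over small indices,
\[
\sum\gamma_i\leq Ch+\frac1{2C_1}\sum z_i\leq Ch+\frac12\sum\gamma_i.
\]
So both $\sum\gamma_i$ and $\sum z_i$ over small indices are $O(h)$. Over the remaining indices, $\sum|1-z_i|\leq Ch$. The projection $p$ onto the span of the remaining $v_i$ has the required properties.
\end{proof}

\subsection{Proof of the proposition}
\begin{proof}[Proof of Proposition \ref{rigid}]
We write $\approx$ for equality up to $O(h)$. Since $\theta\leq n$, we may assume that $h\leq n/C$ with $C$ so large that all the errors $O(h)$ below are smaller than $\eps n/2$.

\emph{Step 1: blocks.} By (\ref{GS}),
\[
G^{-1}=\zeta I-\Psi_P(I)+\int\frac{\overline\Psi(Q(dy))}{y-\zeta},\qquad-S^{-1}=-I+\int\frac{\Phi(R(dx))}{x-\zeta}.
\]
We have $\tr\Phi(R)\leq\tr R$ and $\tr\overline\Psi(Q)\leq\tr Q$. By Lemma \ref{moments}, we may thus apply Lemma \ref{count} to the pairs $(-G,G^{-1})$ and $(S,-S^{-1})$, each in both orders. Denote the projections obtained for
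\[
R(U(\alpha_a)),\qquad\Phi\left(R(U(\alpha_a))\right),\qquad Q(U(\beta_b)),\qquad\overline\Psi\left(Q(U(\beta_b))\right)
\]
by $u_a$, $I-v_a$, $q_b$ and $I-p_b$, respectively. Then
\[
\tr(v_a\Phi(u_a))\leq C\tr\left(v_a\Phi(R(U(\alpha_a)))\right)\leq Ch,
\]
and similarly $\tr(p_b\overline\Psi(q_b))\leq Ch$. In other words,
\begin{equation}\label{blocks}
\|P(u_a\otimes v_a)\|_2^2\leq Cnh,\qquad\|(I-P)(p_b\otimes q_b)\|_2^2\leq Cnh.
\end{equation}
Inserting $I=P+(I-P)$ between the two blocks, we deduce that for all $a$ and $b$,
\begin{equation}\label{orth}
\tr(u_ap_b)\tr(v_aq_b)=\|(u_a\otimes v_a)(p_b\otimes q_b)\|_2^2\leq Cnh.
\end{equation}

\emph{Step 2: their sizes.} With all integrals taken over $U(\alpha_a)\times U(\beta_b)$, put
\[
m_{ab}:=\iint\frac{\tr\left(\Phi(R(dx))\,Q(dy)\right)}{(x-y)^2},\qquad\overline m_{ab}:=\iint\frac{\tr\left(R(dx)\,\overline\Psi(Q(dy))\right)}{(x-y)^2}.
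\]
Lemma \ref{count} gives
\begin{equation}\label{ranks}
\begin{aligned}
\tr u_a&\approx\tr R(U(\alpha_a))+\sum_b\overline m_{ab},&\qquad l-\tr v_a&\approx\sum_bm_{ab},\\
k-\tr p_b&\approx\sum_a\overline m_{ab},&\tr q_b&\approx\sum_am_{ab}.
\end{aligned}
\end{equation}
The sum
\[
m_{ab}+\overline m_{ab}=\frac1n\iint\frac{\tr R(dx)\,\tr Q(dy)}{(x-y)^2}
\]
involves only the scalar measures. By Lemma \ref{moments}, applied in each variable, it differs from its value for $P_0$ by $O(h)$. So does $\tr R(U(\alpha_a))$. For $P_0$, the right sides of (\ref{ranks}) are the ranks listed in Lemma \ref{model}. Hence
\begin{equation}\label{content}
\tr u_a+l-\tr v_a\approx k-i_{a+1}+j_a,\qquad\tr q_b-\tr p_b\approx j_b-i_b.
\end{equation}

Now set
\[
x_{ab}:=\tr u_a+\tr p_b-k\leq\tr(u_ap_b),\qquad y_{ab}:=\tr v_a+\tr q_b-l\leq\tr(v_aq_b).
\]
By (\ref{content}), $y_{ab}-x_{ab}\approx n(\beta_b-\alpha_a)$. If $x_{b-1,b}>0$, then $y_{b-1,b}\geq\eps n/2$. Thus (\ref{orth}) shows that $x_{b-1,b}\leq Ch$ in any case. In the same way, $y_{bb}\leq Ch$. On the other hand, summing (\ref{ranks}) and using $\sum_a\tr R(U(\alpha_a))\approx k$, we get
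\[
\sum_{b=1}^sx_{b-1,b}+(\tr u_s-k)\approx0,\qquad\sum_{b=1}^sy_{bb}+(\tr v_0-l)\approx0.
\]
Every term in these two sums is at most $Ch$, so every term is $O(h)$. Starting from $\tr v_0\approx l$, and using (\ref{content}), $x_{b-1,b}\approx0$ and $y_{bb}\approx0$ in turn, we obtain
\begin{equation}\label{sizes}
\tr u_a\approx k-i_{a+1},\qquad\tr v_a\approx l-j_a,\qquad\tr p_b\approx i_b,\qquad\tr q_b\approx j_b.
\end{equation}

\emph{Step 3: flags.} By (\ref{sizes}), $y_{ab}\geq\eps n/2$ for $b>a$, and $x_{ab}\geq\eps n/2$ for $b\leq a$. So (\ref{orth}) implies
\[
\tr(u_ap_b)\leq Ch\quad(b>a),\qquad\tr(v_aq_b)\leq Ch\quad(b\leq a).
\]
It follows that $\|I-p_b-u_{b-1}\|_2^2=2\tr(u_{b-1}p_b)-x_{b-1,b}\leq Ch$, and likewise $\|I-q_b-v_b\|_2^2\leq Ch$. Combining these estimates gives
\begin{equation}\label{nested}
\|p_{b+1}(I-p_b)\|_2^2\leq Ch,\qquad\|q_b(I-q_{b+1})\|_2^2\leq Ch\qquad(1\leq b<s).
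\end{equation}

We use the following elementary fact. Let $p$ and $\hat p$ be orthogonal projections, and let $0\leq m\leq\tr\hat p$ be an integer. If $\|p(I-\hat p)\|_2^2\leq\tau$ and $|\tr p-m|\leq\tau$, then there is a projection $p'\leq\hat p$ of rank $m$ with $\|p-p'\|_2^2\leq5\tau$. Indeed, the eigenvalues of $\hat pp\hat p$ lie in $[0,1]$, their sum is at least $\tr p-\tau$, and at most $m+\tau$ of them are nonzero. The projection $p'$ onto $m$ leading eigenvectors in the range of $\hat p$ therefore satisfies $\tr(pp')\geq\tr p-2\tau$, which gives the claim.

Applying this fact repeatedly with (\ref{sizes}) and (\ref{nested}), we find projections $\hat p_1\geq\cdots\geq\hat p_s$ and $\hat q_s\geq\cdots\geq\hat q_1$, of ranks $i_b$ and $j_b$, such that
\[
\|\hat p_b-p_b\|_2^2+\|\hat q_b-q_b\|_2^2\leq Ch.
\]
Then $\|\hat p_b\otimes\hat q_b-p_b\otimes q_b\|_2^2\leq Cnh$. The ranges of the commuting projections $\hat p_b\otimes\hat q_b$ span a Schubert plane, whose projection $\widehat P$ is at most their sum. By (\ref{blocks}),
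\[
n\theta\leq\|P-\widehat P\|_2^2=2\tr\left((I-P)\widehat P\right)\leq2\sum_{b=1}^s\|(I-P)(\hat p_b\otimes\hat q_b)\|_2^2\leq Cnh.\qedhere
\]
\end{proof}

\section{Volume minimization}\label{minimization}

We can now prove the main theorem and derive its consequences.

\begin{thm}\label{main}
For every $s$ there exist $\delta>0$ and $n_0$ with the following property. Suppose that $n\geq n_0$, that $\lambda$ has at most $s$ corners, and that all its edges have length at least $n^{1-\delta}$. Then:
\begin{itemize}
\item[(1)] $F(V)\leq1$ for every $d$-plane $V$, with equality only for Schubert planes.
\item[(2)] $\mathbf M(T)\geq\vol(\Omega_\lambda)$ for every mod $2$ cycle $T$ homologous to $\Omega_\lambda$.
\item[(3)] Equality holds in $(2)$ only if $T=g\,\Omega_\lambda$ for some $g\in O(n)$.
\end{itemize}
\end{thm}

\subsection{Proof of the theorem}
For part (3) we need two known results.

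The first is Federer's regularity theorem \cite{Fe2}. The support of a $d$-dimensional mass-minimizing mod $2$ cycle is a smooth minimal submanifold outside a closed set of Hausdorff dimension at most $d-2$. In a real analytic ambient manifold, this submanifold is real analytic.

The second is the Schubert rigidity theorem of Hong \cite{Hong}; see also \cite{RT}. Suppose that all edges of $\lambda$ have length at least $2$. Then a connected complex submanifold of the complex Grassmannian, all of whose tangent spaces lie in the $GL_k(\C)\times GL_l(\C)$-orbit of $V_\lambda\otimes\C$, is contained in a complex Schubert variety of type $\lambda$.

\begin{proof}[Proof of Theorem \ref{main}]
The empty diagram is trivial, so it suffices to treat diagrams with exactly $s\geq1$ corners. Let $V$ be extremal, and put $\eps=n^{-\delta}$. Each constant $C$ of Sections \ref{gauss} and \ref{rigidity} is at most $n^{c\delta}$, with $c$ depending only on $s$. Choose $\delta$ small in terms of $s$, and then $n_0$ so large that $\eps\leq1/2$ and $\eps n\geq2$. Then the standing assumption $n\geq C$ holds, and Proposition \ref{rigid} and Corollary \ref{hsmall} give
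\[
\theta(V)\leq Ch(V)\leq Cn^{-1/(6s+12)}\,\theta(V)\leq\tfrac12\theta(V).
\]
So $\theta(V)=0$, and $V$ is a Schubert plane. This proves (1). Part (2) follows from Lemma \ref{crofton}.

Suppose that $\mathbf M(T)=\vol(\Omega_\lambda)$. Then $T$ is mass-minimizing. Let $\Sigma$ be its singular set, and let $Z$ be a small connected open subset of $\spt T\setminus\Sigma$. By Lemma \ref{crofton} and (1), almost all tangent planes of $Z$ are Schubert planes, and by continuity all of them are. The orbit of $V_\lambda\otimes\C$ is a closed subvariety of the Grassmannian of complex $d$-planes, because its stabilizer contains a Borel subgroup. By analytic continuation, all tangent spaces of a connected local complexification of $Z$ lie in this orbit. So $Z$ is contained in a complex Schubert variety of type $\lambda$.

Since $Z$ is Zariski dense in this variety, the variety is invariant under complex conjugation. So is the partial flag that defines it, which is therefore real. Hence $Z\subset g\,\Omega_\lambda$ for some $g\in O(n)$. The analytic manifold $g\,\Omega^\circ_\lambda\setminus\Sigma$ is connected, because $\dim\Sigma\leq d-2$, and it has a nonempty open subset in $\spt T$. By unique continuation it lies in $\spt T$. As the two volumes are equal, $T=g\,\Omega_\lambda$.
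\end{proof}

\subsection{Calibrations}
\begin{cor}\label{calib}
Let $\lambda$ be as in Theorem \ref{main}, and suppose that all its edges have even length. Then $\Omega_\lambda$ can be oriented as an integral cycle that is calibrated by a parallel $d$-form on $\Gr(k,n)$. In particular, it minimizes mass in its real homology class.
\end{cor}
\begin{proof}
Let $\Delta_j$ denote the leading principal minor of order $j$, with $\Delta_0=1$. Factoring generic matrices into lower and upper triangular ones gives
\[
\langle\xi_\lambda,(g_1\otimes g_2)\xi_\lambda\rangle=\prod_{j=1}^l\Delta_{\lambda'_j}(g_1)\prod_{i=1}^k\Delta_{\lambda_i}(g_2).
\]
Each minor occurs an even number of times, so this quantity is nonnegative. Define
\[
\varphi(\xi):=\frac{\int_K\langle\xi,\kappa\xi_\lambda\rangle\,d\kappa}{\int_K\langle\xi_\lambda,\kappa\xi_\lambda\rangle\,d\kappa}.
\]
This form is $K$-invariant, so it extends to a parallel form on the symmetric space $\Gr(k,n)$. We have $\varphi(\kappa\xi_\lambda)=1$ and $|\varphi|\leq F$. By Theorem \ref{main}(1), $\varphi$ is a calibration \cite{HL}. It orients and calibrates the regular part of $\Omega_\lambda$. Schubert varieties are normal, so the singular set has codimension at least $2$, and the resulting current has no boundary.
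\end{proof}

\subsection{Matrix Schubert varieties}
For a $k\times l$ partial permutation matrix $\omega$, the real matrix Schubert variety $\overline X_\omega$ consists of the real $k\times l$ matrices $B$ with $\rk B_{[p,q]}\leq\rk\omega_{[p,q]}$ for all $p,q$. Here $B_{[p,q]}$ is the upper left $p\times q$ submatrix. One calls $\omega$ \emph{vexillary} if its extension to a permutation avoids the pattern $2143$. Its \emph{shape} is the partition formed by the row lengths of its Rothe diagram. See \cite{Ful,LPY1} for these notions.

\begin{cor}\label{cones}
Let $\lambda$ be as in Theorem \ref{main}, and let $\omega$ be a vexillary $k\times l$ partial permutation of shape $\lambda^\vee$. Then the cone $\overline X_\omega\subset\R^{kl}$ is area-minimizing modulo $2$.
\end{cor}
\begin{proof}
By \cite[Lemma 3.10 and Section 9]{Ful}, $\overline X_\omega$ is defined by conditions $\rk B_{[p_c,q_c]}\leq r_c$ with $p_1\leq p_2\leq\cdots$ and $q_1\geq q_2\geq\cdots$, and the corners of the shape are the boxes $(p_c-r_c,q_c-r_c)$. Consider the chart of $\Gr(k,n)$ that sends $B$ to the row space $W$ of $(I\mid B)$. In this chart the conditions read
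\[
\dim\left(W\cap\left(\R^{p_c}\oplus(\R^{q_c})^\perp\right)\right)\geq p_c-r_c.
\]
The subspaces $\R^{p_c}\oplus(\R^{q_c})^\perp\subset\R^k\oplus\R^l$ are nested, so $\overline X_\omega$ is the part of a Schubert variety of type $\lambda$ that lies in the chart. The metric of $\Gr(k,n)$ agrees with the Euclidean metric at $B=0$. If a compactly supported mod $2$ competitor had less Euclidean area than the cone, then a sufficiently small rescaling of it would decrease the volume of $\Omega_\lambda$. This contradicts Theorem \ref{main}.
\end{proof}

\section{Arbitrary diagrams}\label{arbitrary}

In this section we make no assumption on $\lambda$.

\begin{thm}\label{approx}
For every diagram $\lambda$ in the $k\times l$ rectangle, $\max_VF(V)\leq3^n\,n!$. Consequently, every mod $2$ cycle $T$ homologous to $\Omega_\lambda$ satisfies $\mathbf M(T)\geq\vol(\Omega_\lambda)/(3^n\,n!)$.
\end{thm}

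We shrink the rectangle by one row or column at a time. The loss at each step is controlled by a deformation of the other factor.

\subsection{A reciprocity inequality}
Let $(x_0,x)\in\R^{1+k}$ and $(y_0,y)\in\R^{1+l}$ be standard Gaussian vectors. For a plane $V$ with projection $P$, define
\begin{gather*}
\mathsf a(V):=\E\det\left(x_0^2I_l+(I-P)_x\right)^{1/2},\qquad\mathsf b(V):=\E\det\left(y_0^2I_k+P^y\right)^{1/2},\\
\mathsf a^-(V):=\E\det\left((I-P)_x\right)^{1/2}\leq\mathsf a(V).
\end{gather*}

\begin{lemma}\label{recip}
For every $V$ we have $\mathsf a(V)^2\,\mathsf b(V)^2\leq e^{-n}(n+1)^{n+1}$.
\end{lemma}
\begin{proof}
Put $\phi:=n\Phi_P$ and $\psi:=n\Psi_{I-P}$. Let $X$ and $Y$ be positive definite with traces less than $1$. Then $\phi(X)<I$ and $\psi(Y)<I$. By (\ref{tangent}) and Gaussian integration,
\[
\mathsf a^2\leq\frac{e^{-l}}{(1-\tr Y)\det Y\det(I-\psi(Y))},\qquad\mathsf b^2\leq\frac{e^{-k}}{(1-\tr X)\det X\det(I-\phi(X))}.
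\]
Choose $Y$ to maximize the first denominator, which vanishes on the boundary of the admissible set. With $Z:=(I-\psi(Y))^{-1}$, the critical point equation is
\[
Y^{-1}=\tau I-\phi(Z),\qquad\tau:=(1-\tr Y)^{-1}+\tr Z.
\]
Multiplying by $Y$ and taking traces gives
\[
l=\frac{\tr Y}{1-\tr Y}+\tr(Z\psi(Y))=\tau-1-k,
\]
so $\tau=n+1$. Take $X:=Z/\tau$. Then
\[
(1-\tr X)(1-\tr Y)=\tau^{-1},\qquad X(I-\psi(Y))=\tau^{-1}I_k,\qquad Y(I-\phi(X))=\tau^{-1}I_l.
\]
The product of the two denominators is therefore $\tau^{-n-1}$.
\end{proof}

\begin{lemma}\label{exact}
We have $\mathsf a(V_\lambda)\mathsf b(V_\lambda)\geq(n/e)^{n/2}$. If $\lambda_k=0$, then $\mathsf a(V_\lambda)\leq\sqrt{\pi n/2}\;\mathsf a^-(V_\lambda)$.
\end{lemma}
\begin{proof}
Let $z_{[m]}$ denote the first $m$ coordinates of a standard Gaussian vector, and let $c_m:=\E|z_{[m]}|=\sqrt2\,\Gamma(\frac{m+1}2)/\Gamma(\frac m2)$. The length and the direction of a Gaussian vector are independent. By induction on the number of factors, this gives
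\[
\E\prod_j|z_{[m_j]}|=\prod_jc_{m_j+j-1}\qquad\text{for }1\leq m_1\leq m_2\leq\cdots.
\]
For $V_\lambda$ the matrices $(I-P)_x$ and $P^y$ are diagonal, and we obtain
\[
\mathsf a(V_\lambda)=\prod_{j=1}^lc_{k-\lambda'_j+j},\qquad\mathsf b(V_\lambda)=\prod_{i=1}^kc_{\lambda_i+k+1-i}.
\]
The indices are the positions of the horizontal and of the vertical steps in the lattice path of $\lambda$. So the product is $c_1\cdots c_n=2^{n/2}\Gamma(\frac{n+1}2)/\sqrt\pi$, and the first claim follows from $\Gamma(u+\frac12)\geq\sqrt\pi\,(u/e)^u$. If $\lambda_k=0$, then $\mathsf a^-(V_\lambda)=\prod_jc_{k-\lambda'_j+j-1}$. Since $c_m$ is increasing, $\mathsf a(V_\lambda)/\mathsf a^-(V_\lambda)\leq c_n/c_1\leq\sqrt{\pi n/2}$.
\end{proof}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem \ref{approx}]
We argue by induction on $n$. If $\lambda$ is empty or fills the rectangle, then $\max F=1$. The number $\max F$ is unchanged when $\lambda$ is transposed. It is also unchanged when $\lambda$ is replaced by $\lambda^\vee$, as one sees by passing to $V^\perp$. If $\lambda_k>0$, then the last column of $\lambda^\vee$ is empty. So we may assume that $\lambda$ is nonempty and $\lambda_k=0$.

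Let $F'$ be the function attached to $\lambda$ in the $(k-1)\times l$ rectangle. The restriction of $F$ to $\bigwedge^d(\R^{k-1}\otimes\R^l)$ equals $F'$. Indeed, the proof of Lemma \ref{meanvalue}, applied to the projection $\R^k\to\R^{k-1}$, shows that the two are proportional, and they agree at $\xi_\lambda$.

Let $V$ be extremal. Apply Lemma \ref{meanvalue} to the projections $g=I-xx^T/|x|^2$, with the weight $|x|^l$. By (\ref{sylvester}),
\[
\mathsf a^-(V_\lambda)\,F(V)=\E\left[|x|^lF(g\xi_V)\right]\leq\mathsf a^-(V)\max F'.
\]
Next apply Lemma \ref{meanvalue} in the second factor to $g=(I+yy^T/y_0^2)^{1/2}$, with the weight $|y_0|^k$. This gives $\mathsf b(V)\geq\mathsf b(V_\lambda)$. By Lemmas \ref{recip} and \ref{exact},
\[
\frac{\mathsf a^-(V)}{\mathsf a^-(V_\lambda)}\leq\frac{\mathsf a(V)\mathsf b(V)}{\mathsf a(V_\lambda)\mathsf b(V_\lambda)}\cdot\frac{\mathsf a(V_\lambda)}{\mathsf a^-(V_\lambda)}\leq\sqrt{e(n+1)}\,\sqrt{\frac{\pi n}2}\leq3n.
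\]
Hence $\max F\leq3n\max F'\leq3^n\,n!$. The statement about cycles follows from Lemma \ref{crofton}.
\end{proof}

\end{document}
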